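\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vxi}{\boldsymbol{\xi}}

\begin{document}

\begin{center}
{\LARGE\bf Yangian symmetric correlators\\[2mm] from the zeros of the monodromy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The monodromy eigenvalue relation for the Yangian symmetric correlators of Chicherin and Kirschner is proved by one calculation, valid for any number of points and any signature. The monodromy applied to an $N$-point correlator is a polynomial of degree $N$ in a common shift of the spectral parameters. A linear relation between consecutive columns of the link matrix shows that it vanishes at $N$ points, and this determines it. The proof uses neither a Yang--Baxter relation nor the Yangian algebra.
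\end{abstract}

\section{Proof scheme and motivations}

We work with $N$ points $\vx_k\in\mathbb{C}^n$ and the gradients $\vp_k=\partial/\partial\vx_k$. A signature splits the sites $1,\dots,N$ into a set $I$ of $K\ge1$ plus sites and a set $J$ of $M=N-K\ge1$ minus sites. Put
$$
(\va_k,\vb_k)=(\vp_k,\vx_k)\ \ \text{for } k\in I,\qquad
(\va_k,\vb_k)=(-\vx_k,\vp_k)\ \ \text{for } k\in J .
$$
Then both Jordan--Schwinger matrices $\Lm^{\pm}$ take the form
\begin{equation}\label{L}
[\Lm_k(u)]_{\alpha\beta}=u\,\delta_{\alpha\beta}+a_{\alpha,k}\,b_{\beta,k}
=(u+1)\,\delta_{\alpha\beta}+b_{\beta,k}\,a_{\alpha,k}.
\end{equation}
Matrix elements at different sites commute. A function $\Phi$ of the inner products $y_{ij}=(ij)=(ji)=\vx_i\cdot\vx_j$, $i\in I$, $j\in J$, homogeneous in each point, is a {\sl Yangian symmetric correlator} if
\begin{equation}\label{eigen}
\T_{\alpha\beta}\,\Phi=E\,\delta_{\alpha\beta}\,\Phi,\qquad
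\T=\Lm_1(u_1)\cdots\Lm_N(u_N).
\end{equation}

This notion is due to Chicherin and Kirschner \cite{CK}. Their main result is a list of solutions, derived case by case in Sections 2 and 3 of that paper. To state it in one piece, set
$$
u_{k+N}=u_k-n,\qquad \la_k=u_{k+1}-u_k,
$$
$$
F_\rho(\mu,\nu,\kappa\,|\,z)=\sum_{m\in\rho+\mathbb{Z}}
\frac{\Gamma(m-\mu)\,\Gamma(m-\nu)}{\Gamma(1+m)\,\Gamma(1+\kappa+m)}\,z^m .
$$
The series $F_0$ is proportional to ${}_2F_1(-\mu,-\nu;1+\kappa;z)$ and converges for $|z|<1$. For other $\rho$ we read $F_\rho$ as a formal series with generic parameters.

\medskip\noindent
{\bf Theorem.} {\it Relation (\ref{eigen}) holds with
\begin{equation}\label{E}
E=u_1\cdots u_M\,(u_{M+1}+1)\cdots(u_N+1)
\end{equation}
for each of the following signatures and functions:}
\begin{align}
J=\{j\}:&\quad \Phi=\textstyle\prod_{k\ne j}(kj)^{\la_k},\label{oneminus}\\
I=\{i\}:&\quad \Phi=\textstyle\prod_{k\ne i}(ik)^{\la_{k-1}},\label{oneplus}\\
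{+}{-}{+}{-}:&\quad \Phi=(12)^{\la_1}(14)^{\la_2}(34)^{\la_3}(23)^{\la_4},\label{alt}\\
{+}{+}{-}{-}:&\quad \Phi=(13)^{\la_1}(24)^{\la_3}[(14)(23)]^{\la_2}\,
F_\rho\Bigl(\la_1,\la_3,\la_2\Big|\tfrac{(14)(23)}{(13)(24)}\Bigr),\label{hyp1}\\
{-}{+}{+}{-}:&\quad \Phi=(24)^{\la_2}(13)^{\la_4}[(12)(34)]^{\la_3}\,
F_\rho\Bigl(\la_2,\la_4,\la_3\Big|\tfrac{(12)(34)}{(13)(24)}\Bigr).\label{hyp2}
\end{align}

The two- and three-point correlators of \cite{CK} are the cases $N=2,3$ of (\ref{oneminus}) and (\ref{oneplus}).

The proof starts from the factorized form of $E$. Under the shift $u_k\to u_k+v$ the function $\Phi$ does not change, and $\T\Phi$ becomes a polynomial in $v$ with leading term $v^N\delta_{\alpha\beta}\Phi$. It is therefore enough to show that
\begin{equation}\label{zeros}
\T\Phi=0\quad\text{at } u_k=0\ \ (k\le M)\quad\text{and at } u_k=-1\ \ (k>M).
\end{equation}
At $u_k=0$ the matrix $\Lm_k$ is a column times a row, so we only have to follow one vector through the next $K$ sites. Each site removes one term from a sum of $K$ terms, and nothing is left. The zeros at $u_k=-1$ are the mirror image of these.

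Three other proofs are available. In \cite{CK} the monomials are treated by sequences of similarity transformations, while (\ref{hyp1}) and (\ref{hyp2}) require inverting half of the monodromy and solving the resulting conditions on a series ansatz. The $\mathrm{R}$-operator method \cite{CDK,KLS,BLR} is uniform. It needs complex powers of differential operators, their $\mathrm{RLL}$ relation and a decomposition of a permutation, after which the operator product still has to be evaluated. The third proof checks invariance under the first two levels of Yangian generators \cite{DF,BHLY,FLS,KKS} and relies on the Yangian algebra to reach the whole monodromy. The argument below uses the Leibniz rule, Cramer's rule and the factor theorem for polynomials.

Several ingredients are borrowed. Link variables and products of consecutive minors come from \cite{ACCK1,ACCK2}. The complex exponents in (\ref{phi}) are those of the deformed Grassmannian integral of Bargheer, Huang, Loebbert and Yamazaki \cite{BHLY} and of Ferro, {\L}ukowski and Staudacher \cite{FLS}. These two papers are the closest earlier work. Moving derivatives from the points onto the minors goes back to Drummond and Ferro \cite{DF}. Fixing a polynomial by its values where an $\Lm$ matrix degenerates is an old device of the inverse scattering method \cite{Kor,Iz}. The contribution here is the reduction to (\ref{zeros}) together with the telescoping step (\ref{step}), which we have not met in the literature.

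Section 2 proves (\ref{zeros}) for all signatures at once. Section 3 reads off the Theorem. Section 4 records the relations between correlators, and Section 5 states the scope of the result.

\section{Eigenfunctions of the monodromy}

\subsection{Link variables}

Let $c$ be a $K\times N$ matrix with rows labelled by $I$ and columns $\vc_k$, $k$ modulo $N$. Write $\partial_k=\partial/\partial\vc_k$ and define
\begin{equation}\label{phi}
\phi=\prod_{k=1}^N\Delta_k^{-1-\la_k},\qquad \Delta_k=\det(\vc_{k+1},\dots,\vc_{k+K}).
\end{equation}
The exponents add up to $n-N$. The {\sl slice} is the set where the columns labelled by $I$ form the unit matrix. Its coordinates are the link variables $c_{ij}$, $i\in I$, $j\in J$. On the slice, with $W_k=\{k+1,\dots,k+K\}$,
\begin{equation}\label{minor}
\Delta_k=\pm\det\,(c_{ij})_{\,i\in I\setminus W_k,\ j\in J\cap W_k},
\end{equation}
where an empty determinant is $1$.

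Consider the functions $h=\phi\cdot(\text{polynomial in } c \text{ and the } \Delta_k^{-1})$. A {\sl link transform} is a linear map $\F$ that takes their restrictions to the slice to functions, or formal series, of the $y_{ij}$ and obeys
\begin{equation}\label{F}
\F(c_{ij}h)=\frac{\partial}{\partial y_{ij}}\F h,\qquad
\F\Bigl(\frac{\partial h}{\partial c_{ij}}\Bigr)=-y_{ij}\,\F h .
\end{equation}
One example is $\int \mathrm{d}c\;h\,e^{\sum c_{ij}y_{ij}}$ over a contour that gives no boundary terms. Section 3 uses a termwise version that needs no contour.

\medskip\noindent
{\bf Proposition.} {\it Let $u_1,\dots,u_M,u_{M+1}+1,\dots,u_N+1$ be distinct. For every signature and every link transform, $\Phi=\F\phi$ is a symmetric correlator with the eigenvalue (\ref{E}).}

\medskip
The proof occupies the rest of this section. For a vector $\vg=(g_i)_{i\in I}$ of functions as above put $\F\vg=\sum_{i\in I}\vx_i\,\F g_i$. We use two rules:
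\begin{equation}\label{rules}
\vb_k\,\F h=\F(\vc_k h),\qquad \va_k\cdot\F\vg=\F(\partial_k\cdot\vg).
\end{equation}
In the second, $\vg$ must be covariant: $\vg(Gc)=(\det G)^{n-N}\,G\,\vg(c)$ for $G\in GL(K)$ near $1$.

For $k\in J$ the two rules are just (\ref{F}). For $k=i\in I$ the first is trivial. For the second, (\ref{F}) gives
$$
\vp_i\cdot\F\vg=n\,\F g_i+\sum_{l\in I,\,j\in J}y_{lj}\frac{\partial\,\F g_l}{\partial y_{ij}}
=\F\Bigl((n-M)\,g_i-\sum_{j\in J}c_{ij}\,\partial_j\cdot\vg\Bigr).
$$
Covariance means $\sum_k c_{ik}\,\partial g_r/\partial c_{lk}=(n-N)\,\delta_{li}\,g_r+\delta_{rl}\,g_i$. Setting $r=l$ and summing over $l$ gives $\sum_k c_{ik}\,\partial_k\cdot\vg=(n-M)\,g_i$. On the slice this says that the last bracket equals $\partial_i\cdot\vg$, as required.

The rules show that $\Phi$ is homogeneous in each point:
\begin{equation}\label{weight}
(\va_k\cdot\vb_k)\,\Phi=\F\bigl(K\phi+\vc_k\cdot\partial_k\phi\bigr)=(u_{k-K}-u_k)\,\Phi .
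\end{equation}
They also give the action of $\Lm_m$. For a vector $\vf$ of functions let $\vf*\Lm_m$ have the components $\sum_\alpha[\Lm_m(u_m)]_{\alpha\beta}f_\alpha$. By (\ref{L}) it equals $(u_m+1)\,\vf+\vb_m(\va_m\cdot\vf)$. Hence, for covariant $\vg$,
\begin{equation}\label{act}
(\F\vg)*\Lm_m=\F\bigl((u_m+1)\,\vg+\vc_m\,(\partial_m\cdot\vg)\bigr).
\end{equation}

\subsection{Zeros at $u_k=0$}

Fix $k\le M$, so that $k+K\le N$. The $K+1$ columns $\vc_k,\dots,\vc_{k+K}$ obey a unique linear relation $\sum_l t_l\vc_l=0$ with $t_k=1$. The $t_l$ are $GL(K)$ invariant, and by Cramer's rule they are polynomials divided by $\Delta_k$. Take the partial sums
\begin{equation}\label{xi}
\vxi_m=\sum_{l=k}^{m-1}t_l\,\vc_l=-\sum_{l=m}^{k+K}t_l\,\vc_l .
\end{equation}
They run from $\vxi_{k+1}=\vc_k$ to $\vxi_{k+K+1}=0$, and each $\vxi_m\phi$ is covariant. We claim that
\begin{equation}\label{div}
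\partial_m\cdot(\vxi_m\phi)=(u_m-u_k+1)\,t_m\,\phi,\qquad k<m\le k+K .
\end{equation}

The column $\vc_m$ occurs in $\Delta_r$ for $m-K\le r<m$, and $\vxi_m\cdot\partial_m$ replaces it by $\vxi_m$. If $r<k$, the minor contains $\vc_k,\dots,\vc_{m-1}$, so the first sum in (\ref{xi}) gives the result $0$. If $r\ge k$, it contains $\vc_m,\dots,\vc_{k+K}$, so the second sum gives $-t_m\Delta_r$. Thus
$$
\vxi_m\cdot\partial_m\phi=t_m\phi\sum_{r=k}^{m-1}(1+\la_r)=(m-k+u_m-u_k)\,t_m\phi .
$$
Next, for $k<l<m$ the substitution $\vc_m\to\vc_m+\varepsilon\vc_l$ changes $t_l$ into $t_l-\varepsilon t_m$. Since $t_k$ is constant,
$$
\partial_m\cdot\vxi_m=\sum_{l=k}^{m-1}\vc_l\cdot\partial_m t_l=-(m-k-1)\,t_m .
$$
The two contributions add up to (\ref{div}).

Now shift all spectral parameters so that $u_k=0$. Then (\ref{act}) and (\ref{div}) give
\begin{equation}\label{step}
\F(\vxi_m\phi)*\Lm_m=(u_m+1)\,\F\bigl((\vxi_m+t_m\vc_m)\phi\bigr)=(u_m+1)\,\F(\vxi_{m+1}\phi).
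\end{equation}
We start from $\vb_k\Phi=\F(\vxi_{k+1}\phi)$ and reach zero after $K$ steps. Therefore
$$
[\Lm_k(0)\,\Lm_{k+1}\cdots\Lm_{k+K}]_{\alpha\beta}\,\Phi
=a_{\alpha,k}\,[(\vb_k\Phi)*\Lm_{k+1}*\cdots*\Lm_{k+K}]_\beta=0 .
$$
The matrix elements of the other factors of $\T$ commute with this block, so $\T\Phi=0$.

\subsection{Zeros at $u_k=-1$}

By (\ref{L}), the transposed matrix of $\Lm^{\pm}(u)$ is $-\Lm^{\mp}(-1-u)$. Hence
\begin{equation}\label{mirror}
\T^{\,t}=(-1)^N\,\widetilde\T ,
\end{equation}
where $\widetilde\T$ belongs to the mirror chain. This chain has the sites in the order $N,\dots,1$, the opposite signs, and the parameters $\tilde u_k=-1-u_k$.

The mirror chain has the same function (\ref{phi}) on the slice, up to a constant factor. Indeed, its parameter difference $\tilde u_k-\tilde u_{k+1}=\la_k$ is attached to the $M$ sites $k,k-1,\dots,k-M+1$, which form the complement of $W_k$. Exchanging $I$ with $J$ and $W_k$ with its complement only transposes the minor (\ref{minor}).

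So Subsection 2.2 applies to $\widetilde\T$ with the same $\Phi$. It gives $\widetilde\T\Phi=0$ at $\tilde u_k=0$ for the first $K$ sites $k=N,\dots,M+1$ of the mirror chain. This completes (\ref{zeros}). After the shift by $v$, the difference of the two sides of (\ref{eigen}) is a polynomial in $v$ of degree less than $N$ with $N$ distinct zeros. It vanishes, and the Proposition is proved.

\section{Explicit configurations}

To obtain the Theorem we transform term by term, using in each link variable the rule
\begin{equation}\label{term}
c^{-1-\nu}\ \longmapsto\ \frac{y^{\nu}}{\Gamma(1+\nu)} .
\end{equation}
It obeys (\ref{F}) because $\Gamma(1+\nu)=\nu\,\Gamma(\nu)$. We take the $u_k$ generic and drop constant factors. For the monomials and for the Gauss function the remaining values of the $u_k$ follow by continuity, wherever the function is defined.

\subsection{One-minus, one-plus and alternating configurations}

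The minors are read off from (\ref{minor}), up to sign.
\begin{itemize}
\item For $J=\{j\}$ we have $\Delta_k=c_{kj}$ if $k\ne j$, and $\Delta_j=1$.
\item For $I=\{i\}$ we have $\Delta_{k-1}=c_{ik}$ if $k\ne i$, and $\Delta_{i-1}=1$.
\item For ${+}{-}{+}{-}$ we have $(\Delta_1,\dots,\Delta_4)=(c_{12},c_{14},c_{34},c_{32})$.
\end{itemize}
In each case $\phi$ is a monomial, and (\ref{term}) gives (\ref{oneminus}), (\ref{oneplus}) and (\ref{alt}).

\medskip\noindent
{\bf Remark.} In Subsection 2.4 of \cite{CK} the sites are labelled $N,\dots,1,0$, and the exponent of $\vx_0\cdot\vx_i$ is printed as $u_0-u_i$. It should be $u_{i-1}-u_i$, as in (\ref{oneminus}). The recursion and the three-point formula given there both agree with this correction.

\subsection{Configurations ${+}{+}{-}{-}$ and ${-}{+}{+}{-}$}

For ${+}{+}{-}{-}$, formula (\ref{minor}) gives
\begin{equation}\label{link}
\phi=c_{13}^{-1-\la_1}\,c_{24}^{-1-\la_3}\,(X-Y)^{-1-\la_2},\qquad
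X=c_{14}c_{23},\quad Y=c_{13}c_{24}.
\end{equation}
Replace each power $(X-Y)^s$, $s\in-\la_2+\mathbb{Z}$, by
$$
D_s=\sum_{m\in\rho+\mathbb{Z}}\frac{\Gamma(m-s)}{\Gamma(-s)\,\Gamma(1+m)}\,X^{s-m}\,Y^m .
$$
At $\rho=0$ this is the binomial series. For any $\rho$, comparing coefficients shows that
$$
(X-Y)D_{s-1}=D_s,\qquad \partial_XD_s=-\partial_YD_s=sD_{s-1}.
$$
The replacement is thus well defined and commutes with multiplication by $c_{ij}$ and with $\partial/\partial c_{ij}$. Followed by (\ref{term}), it is a link transform. It sends $\phi$ to a multiple of
$$
\sum_{m\in\rho+\mathbb{Z}}
\frac{[(14)(23)]^{\la_2+m}\,(13)^{\la_1-m}\,(24)^{\la_3-m}}
{\Gamma(1+m)\,\Gamma(1+\la_2+m)\,\Gamma(1+\la_1-m)\,\Gamma(1+\la_3-m)} .
$$
The reflection formula for the last two $\Gamma$ functions turns this into (\ref{hyp1}). At $\rho=0$, every series produced by the transform converges for $|(14)(23)|<|(13)(24)|$ by the ratio test, so (\ref{eigen}) holds as an identity of functions.

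Raising all site labels by one modulo $4$ turns (\ref{link}) into the function $\phi$ of ${-}{+}{+}{-}$, and (\ref{hyp1}) into (\ref{hyp2}). This proves the Theorem.

\medskip\noindent
{\bf Remark.} The free exponents of \cite{CK} are $\la_{14}=\la_2+\rho$ in (\ref{hyp1}) and $\la_{21}=\la_3+\rho$ in (\ref{hyp2}). After $c\to-c$, the two link integrals of that paper have as integrands (\ref{link}) and its relabelled copy. The Proposition covers them for any contour without boundary terms.

\section{Relations among the correlators}

For the correlators of the Proposition the discrete symmetries are visible in (\ref{phi}). The function $\phi$ is unchanged when $(1,\dots,N)$ is replaced by $(2,\dots,N,1)$ and $(u_1,\dots,u_N)$ by $(u_2,\dots,u_N,u_1-n)$. It is also the same for all signatures with a given $K$, since the signature only selects the slice.

The transformation rules of \cite{CK} apply to arbitrary symmetric correlators. They are not needed for the Theorem. For completeness we give their proofs, which are condensed from that paper.

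\subsection{Crossing, reflection and cyclicity}

Let $\Phi$ be any symmetric correlator. The operator $\vb_k\cdot\va_k$ commutes with all the $\Lm$ matrices, so we may replace it by its eigenvalue on $\Phi$. Put $u_k'=-u_k-1-\vb_k\cdot\va_k$. Multiplying out the two forms of (\ref{L}) gives
\begin{gather}
\Lm_k(u_k')\,\Lm_k(u_k)=u_ku_k',\label{inv1}\\
\sum_\gamma[\Lm_k(u_k-n)]_{\gamma\beta}\,[\Lm_k(u_k')]_{\alpha\gamma}
=(u_k+1-n)(u_k'+1)\,\delta_{\alpha\beta},\label{inv2}
\end{gather}
because in both products the remaining term carries the factor $u_k+u_k'+1+\vb_k\cdot\va_k=0$. For generic parameters, (\ref{inv1}) turns (\ref{eigen}) into
\begin{equation}\label{cross}
\Lm_{r+1}(u_{r+1})\cdots\Lm_N(u_N)\,\Phi
=\frac{E}{\prod_{k\le r}u_ku_k'}\;\Lm_r(u_r')\cdots\Lm_1(u_1')\,\Phi .
\end{equation}
The case $r=N$ reverses the chain, and combined with (\ref{mirror}) it flips all signs. The case $r=1$, contracted with $\Lm_1(u_1-n)$ as in (\ref{inv2}), gives cyclicity:
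$$
\Lm_2(u_2)\cdots\Lm_N(u_N)\,\Lm_1(u_1-n)\,\Phi=\frac{(u_1+1-n)(u_1'+1)}{u_1u_1'}\,E\,\Phi .
$$

For the correlators of the Proposition, (\ref{weight}) gives $u_k'=-1-u_{k+M}$. At $N=4$, $M=r=2$ the prefactor in (\ref{cross}) is then $1$, and
$$
\Lm_3(u_3)\,\Lm_4(u_4)\,\Phi=\Lm_2(-1-u_4)\,\Lm_1(-1-u_3)\,\Phi .
$$
This is the equation for the Yang--Baxter kernels in \cite{CK}. So (\ref{alt}) and (\ref{hyp1}) are the kernels for ${+}{-}\to{-}{+}$ and ${-}{-}\to{+}{+}$.

\subsection{Signature change and convolution}

The canonical transformation $(\vp_k,\vx_k)\to(-\vx_k,\vp_k)$ exchanges $\Lm_k^+$ and $\Lm_k^-$. Whenever the corresponding Fourier transform of $\Phi$ exists, it therefore solves (\ref{eigen}) with the sign at site $k$ changed.

For convolution assume, as in \cite{CK}, an integration that produces no boundary terms. Let $*$ in a superscript denote entrywise integration by parts. Let $\Phi$ and $\bar\Phi$ be correlators on disjoint sets of points, with monodromies $\mathrm{A}\mathrm{B}$ and $\bar{\mathrm{A}}\bar{\mathrm{B}}$ and eigenvalues $E$ and $\bar E$. Let $\Xi$ depend on the points of $\mathrm{A}$, of $\bar{\mathrm{A}}$ and of a further monodromy $\T_0$, and suppose that
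$$
\T_0\,(\mathrm{A}^{-1})^*\,(\bar{\mathrm{A}}^{-1})^*\,\Xi=E_0\,\Xi ,
$$
with the inverses taken from (\ref{inv1}). Then $\Psi=\int\Xi\,\Phi\,\bar\Phi$, integrated over the points of $\mathrm{A}$ and $\bar{\mathrm{A}}$, obeys
$$
\T_0\,\mathrm{B}\,\bar{\mathrm{B}}\,\Psi
=E\bar E\int(\T_0\Xi)\,(\mathrm{A}^{-1}\Phi)\,(\bar{\mathrm{A}}^{-1}\bar\Phi)=E\bar E E_0\,\Psi .
$$

\section{Discussion}

All the explicit correlators in the Theorem are transforms of the single function (\ref{phi}), and their symmetry rests on the single identity (\ref{div}). The argument also accounts for the form of the eigenvalue. Each of its $N$ linear factors marks a value of the spectral parameter at which a block of consecutive $\Lm$ matrices annihilates the correlator. The conditions of higher order in the Yangian generators never have to be examined separately.

The Proposition holds for every $N$ and every signature once a link transform is given. We have constructed one for each configuration solved in \cite{CK}. We have not addressed the choice of integration contours for general $N$, or the classification of all solutions of (\ref{eigen}).

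\begin{thebibliography}{99}

\bibitem{CK} D.~Chicherin and R.~Kirschner, ``Yangian symmetric correlators,'' Nucl.\ Phys.\ B {\bf 877} (2013) 484 [arXiv:1306.0711].

\bibitem{CDK} D.~Chicherin, S.~Derkachov and R.~Kirschner, ``Yang-Baxter operators and scattering amplitudes in $\mathcal{N}=4$ super-Yang-Mills theory,'' arXiv:1309.5748.

\bibitem{KLS} N.~Kanning, T.~{\L}ukowski and M.~Staudacher, ``A shortcut to general tree-level scattering amplitudes in $\mathcal{N}=4$ SYM via integrability,'' arXiv:1403.3382.

\bibitem{BLR} J.~Broedel, M.~de Leeuw and M.~Rosso, ``A dictionary between R-operators, on-shell graphs and Yangian algebras,'' arXiv:1403.3670.

\bibitem{DF} J.~M.~Drummond and L.~Ferro, ``Yangians, Grassmannians and T-duality,'' JHEP {\bf 1007} (2010) 027 [arXiv:1001.3348].

\bibitem{BHLY} T.~Bargheer, Y.-t.~Huang, F.~Loebbert and M.~Yamazaki, ``Integrable amplitude deformations for $\mathcal{N}=4$ super Yang-Mills and ABJM theory,'' arXiv:1407.4449.

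\bibitem{FLS} L.~Ferro, T.~{\L}ukowski and M.~Staudacher, ``$\mathcal{N}=4$ scattering amplitudes and the deformed Gra{\ss}mannian,'' arXiv:1407.6736.

\bibitem{KKS} N.~Kanning, Y.~Ko and M.~Staudacher, ``Gra{\ss}mannian integrals as matrix models for non-compact Yangian invariants,'' arXiv:1412.8476.

\bibitem{ACCK1} N.~Arkani-Hamed, F.~Cachazo, C.~Cheung and J.~Kaplan, ``The S-matrix in twistor space,'' JHEP {\bf 1003} (2010) 110 [arXiv:0903.2110].

\bibitem{ACCK2} N.~Arkani-Hamed, F.~Cachazo, C.~Cheung and J.~Kaplan, ``A duality for the S matrix,'' JHEP {\bf 1003} (2010) 020 [arXiv:0907.5418].

\bibitem{Kor} V.~E.~Korepin, ``Calculation of norms of Bethe wave functions,'' Commun.\ Math.\ Phys.\ {\bf 86} (1982) 391.

\bibitem{Iz} A.~G.~Izergin, ``Partition function of the six-vertex model in a finite volume,'' Sov.\ Phys.\ Dokl.\ {\bf 32} (1987) 878.

\end{thebibliography}

\end{document}
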